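\documentclass[aps,prl,onecolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\wc}{\omega_{\rm c}}
\newcommand{\tc}{\tau_{\rm c}}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{Breaking point of all quantum error-correcting codes under exact open-quantum-system dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerically exact simulations have shown that Ohmic baths can make the five-qubit code ineffective unless recovery is repeated on the time scale of the bath cutoff $\wc$. This leaves open whether the failure belongs to the code or to the noise. We determine the breaking point for arbitrary codes and recovery operations in the same model, at every fixed coupling strength $\alpha$ and for qubit frequency $\omega$ and temperature $1/\beta$ well below the cutoff. At zero temperature, the longest usable interval between recoveries is, up to constant factors, $\tau_*=\wc^{-1}(\wc/\omega)^{1/\nu}$ with $\nu=\max(1+\alpha,2\alpha)$ and a logarithmic correction at $\alpha=1$. At finite temperature it is $\tc=(\nu\beta/2\pi\alpha)\ln(1+\tau_*/\beta)$, and the prefactor becomes exact for $\beta\ll\tau_*$. At all longer intervals, no code of any size exceeds the cloning fidelity $3/4$. At shorter intervals, we construct a memory that works for any prescribed number of cycles with baths that are never reset. Its qubit overhead, $(\wc\tau)^{4\alpha}$ for an interval $\tau$ at zero temperature, is optimal up to a constant. All results are proved without Born, Markov, or rotating-wave approximations.
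\end{abstract}
\maketitle

\textit{Introduction}.---Quantum error correction (QEC)~\cite{Shor,Laflamme} now runs for many cycles in the laboratory~\cite{Krinner,Google}. Its design usually rests on stochastic error models that derive from Born--Markov master equations. A physical bath also causes a fast initial loss of coherence~\cite{Braun}, and it remembers earlier cycles. It is therefore important to know how much of QEC survives under the exact dynamics.

Babu \textit{et al.}~\cite{Babu} examined this question numerically for the five-qubit code, with one Ohmic bath per qubit and ideal, instantaneous recovery. They found that adding cycles stops helping when the interval $\tau$ between recoveries lies in the range $3\lesssim\wc\tau\lesssim30$. At their strongest coupling, the code improved again only at ultrashort intervals, $\wc\tau\lesssim3$. They identified these as breaking points of that code.

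Analytic work approaches the problem from several sides. Threshold theorems for non-Markovian noise allow faulty gates, but require a bounded interaction~\cite{TB,AGP} or a small integrated bath correlation~\cite{NP}. For an Ohmic bath and $\wc\tau\geq1$, the latter condition requires $\alpha\wc\tau$ to be small. Limits on storage in bosonic baths have been derived for particular codes or within perturbative expansions~\cite{NMB,HL,NC}. Quantum capacities, which constrain all codes, have been computed for solvable cases such as pure dephasing and rotating-wave decay~\cite{DBF,BCM}. To our knowledge, no matching necessary and sufficient conditions are known for the full spin--boson model.

Here we obtain such conditions for the model of Ref.~\cite{Babu}. We find a critical interval $\tc$ above which every code fails, and we construct codes of optimal overhead that succeed below it. For every coupling strength, $\wc\tc$ diverges and $\omega\tc$ vanishes as $\wc/\omega\to\infty$. Thus no coupling is too strong for QEC, and ultrashort cycles are not needed. However, the recovery rate has to exceed the qubit frequency by a power of $\wc/\omega$.\\

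\textit{Open many-body quantum system}.---We take $n$ identical qubits with separate baths and set $\hbar=k_{\rm B}=1$. Each qubit and its bath evolve under
\begin{equation}
H=-\frac{\omega}{2}\sigma_z+\sum_l\left[\Omega_l b_l^\dagger b_l+g_l(b_l+b_l^\dagger)\sigma_x\right],
\qquad
J(\Omega)=\pi\sum_l g_l^2\delta(\Omega-\Omega_l)=\frac{\kappa}{\omega}\frac{\Omega}{(1+\Omega^2/\wc^2)^2}.
\end{equation}
We measure the coupling by the Kondo parameter $\alpha=2\kappa/(\pi\omega)$~\cite{Leggett}. Initially, the baths are thermal at inverse temperature $\beta\leq\infty$ and uncorrelated with the qubits. Evolving for a time $\tau$ and tracing out the bath defines the exact single-qubit channel $\mathcal E_\tau$.

Without the $\sigma_z$ term, the eigenstates $\ket{\pm}$ of $\sigma_x$ would be stable, and their coherence would be multiplied by
\begin{equation}
c(\tau)=\exp\left[-\frac4\pi\int_0^\infty\frac{J(\Omega)}{\Omega^2}\coth\frac{\beta\Omega}{2}\,(1-\cos\Omega\tau)\,\dd\Omega\right]
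\asymp[\wc\min(\tau,\beta)]^{-2\alpha}e^{-2\pi\alpha\tau/\beta}.
\label{eq:c}
\end{equation}
The symbol $\asymp$ means equality up to constant factors, here for $\wc\tau,\wc\beta\geq1$. This factor describes the short-time decoherence discussed in Ref.~\cite{Babu}. A long enough repetition code corrects it for any $c>0$. A breaking point for all codes can therefore come only from its competition with the transitions $\ket{+}\leftrightarrow\ket{-}$ driven by the $\sigma_z$ term.\\

\textit{Quantum error correction}.---A cycle consists of an encoding of $k\geq1$ logical qubits into the $n$ physical qubits, free evolution for a time $\tau$, and a recovery that includes decoding. Encoding and recovery are ideal and instantaneous, as in Ref.~\cite{Babu}. They may be arbitrary channels and may change from cycle to cycle. Only the $n$ physical qubits are kept during the free evolution. We write $F_N$ for the channel fidelity, that is, the entanglement fidelity, of the logical channel after $N$ cycles. Unless we say otherwise, the baths are never reset.

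Our results involve the exponent $\nu=\max(1+\alpha,2\alpha)$ and the times
\begin{equation}
\tau_*=\frac1{\wc}\times
\begin{cases}
(\wc/\omega)^{1/(1+\alpha)}, & \alpha<1,\\
(\wc/\omega)^{1/2}\,[\ln(\wc/\omega)]^{-1/4}, & \alpha=1,\\
(\wc/\omega)^{1/(2\alpha)}, & \alpha>1,
\end{cases}
\qquad
\tc=\frac{\nu\beta}{2\pi\alpha}\ln\left(1+\frac{\tau_*}{\beta}\right).
\label{eq:tc}
\end{equation}
At zero temperature, $\tc$ is the limit $\nu\tau_*/(2\pi\alpha)$.

Fix any $\alpha>0$ and a tolerance $0<\theta\leq1/2$. There are positive constants $\epsilon_0$, $y_0$, $t_0$, $K$, and $C$, depending only on $\alpha$ and $\theta$, such that Results 1--3 below hold whenever $0<\omega\leq\epsilon_0\wc$ and $1/\beta\leq\epsilon_0\wc$. The width of the transition is set by
\begin{equation}
\lambda=1+\theta\quad\text{if }\tau_*\geq y_0\beta,\qquad \lambda=K\quad\text{otherwise}.
\end{equation}
Complete proofs are in the Supplemental Material.\\

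\textit{Single cycle quantum error correction}.---We begin with the limits that apply to every code.

\medskip\noindent\textbf{Result 1.} \textit{For every $\tau\geq\lambda\tc$, the channel $\mathcal E_\tau$ is antidegradable and has zero quantum capacity. For any $n$, encoding, and recovery, $F_1\leq3/4$. If the baths are reset after each cycle, then $F_N\leq1/2+2^{-N-1}$.}

\medskip\noindent\textbf{Result 2.} \textit{For $t_0/\wc\leq\tau\leq\tc/\lambda$, any encoding and recovery obey}
\begin{equation}
F_1\leq 2^{-k/2}\,e^{18\,n\,c(\tau)^2}.
\label{eq:overheadlow}
\end{equation}
\textit{In particular, $F_1\geq0.9$ requires $n\geq k/[75\,c(\tau)^2]$.}
\medskip

The following picture explains the exponents. About $c^{-2}$ qubits are needed to amplify a coherence $c$, and a transition in any one of them spoils the result. QEC should thus fail when the transition probability reaches $c^2$. In units with $\wc=1$ and $\epsilon=\omega/\wc$, that probability is of order $\epsilon^2w(\tau)$ at low temperature, where for $\tau\geq1$
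\begin{equation}
w(\tau)=\int_0^\tau\frac{u\,\dd u}{(1+u)^{2\alpha}}\asymp
\begin{cases}
\tau^{2-2\alpha}, & \alpha<1,\\
\ln(1+\tau), & \alpha=1,\\
1, & \alpha>1.
\end{cases}
\label{eq:w}
\end{equation}
Solving $\epsilon^2w(\tau)\asymp\tau^{-4\alpha}$ gives $\tau_*$.

A proof has to exclude two possibilities that this picture ignores. Transitions might be coherent, so that a recovery could undo them. Also, information might return from the bath at late times, where a truncated expansion in $\omega$ is of no use. We exclude both through the singular values $s_1\geq s_2\geq s_3$ of the Bloch matrix $M_{ab}=\Tr[\sigma_a\mathcal E_\tau(\sigma_b)]/2$. We show that
\begin{equation}
s_1s_2\leq C\zeta(\ell)^2,\qquad 1-s_1\geq\epsilon^2w(\ell')/C.
\label{eq:preview}
\end{equation}
Here $\ell$ and $\ell'$ are the lengths of short time windows at the ends of the cycle, and $\zeta$ is a small quantity defined in Eq.~\eqref{eq:B}. The right-hand sides do not depend on $\tau$. The first bound follows from a complex shift of the bath field. The second follows from bath observables that record an early transition and then almost commute with the later dynamics. Beyond the critical interval, the bounds give $s_1^2+s_2^2+s_3^2\leq1$, which implies antidegradability by the criterion of Chen \textit{et al.}~\cite{Chen}.

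Result 2 shows that small codes fail much earlier. No five-qubit code, with any recovery, reaches $F_1=0.9$ once $c^2<1/375$. This happens at a value of $\wc\tau$ that stays bounded as $\wc/\omega\to\infty$. Larger codes can operate in the whole range from there to $\tc/\lambda$, as we show next.\\

\textit{Repeated quantum error correction}.---With many cycles, the baths are driven out of equilibrium and become correlated with the data. The repeated map is then not a power of the single-cycle map used in Ref.~\cite{Babu}. Nevertheless, the single-cycle limits can be attained.

\medskip\noindent\textbf{Result 3.} \textit{Let $t_0/\wc\leq\tau\leq\tc/\lambda$. For all $k,N\geq1$ and $0<\delta<1$, there is a protocol with}
\begin{equation}
n\leq \frac{C}{c(\tau)^2}\left[k+\ln\frac N\delta\right]
\label{eq:overheadup}
\end{equation}
\textit{physical qubits such that $F_m\geq1-\delta$ for every $m\leq N$. This holds with or without resetting the baths.}
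\medskip

A controller that can act more often than every $t_0/\wc$ may simply wait, so the lower limit on $\tau$ costs nothing. Results 2 and 3 also show that the quantum capacity of $\mathcal E_\tau$ is $\asymp c(\tau)^2$ throughout this range.

The protocol uses two banks of qubits in alternation. While one bank holds the data, the other rests in $\ket{+}$. The rest period gives each bath an almost definite displacement, whose effect on the next cycle is a known rotation. Random Pauli frames~\cite{WE,Kam} turn the remaining noise into Pauli errors, which may be correlated in time but are independent between qubits. An inner repetition code of length $\asymp c^{-2}$ and an outer code of constant rate remove these errors. This use of repetition codes against biased noise is due to Refs.~\cite{DSS,SS}. The new ingredient is a bound on the transition probability that has the optimal order and holds for every history of the bath.\\

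\textit{Conclusions \& Discussion}.---Consider a memory that must be able to deliver its state after each cycle. In the exact spin--boson model, such a memory exists for $\tau\leq\tc/\lambda$ and does not exist for $\tau\geq\lambda\tc$. Its optimal overhead is of order $c(\tau)^{-2}$. The failure of a small code just beyond ultrashort times can therefore be overcome with more qubits, whereas the failure at $\tc$ cannot. The exponent of $\tau_*$ has a kink at $\alpha=1$, the localization point of the spin--boson model~\cite{Leggett}. The zero-temperature Lindblad equation instead predicts a critical interval of order $1/\kappa$, which is too long by a factor that diverges with the cutoff.

The results have three limitations. First, they are asymptotic in $\wc/\omega$ at fixed $\alpha$. We have not evaluated the constants and make no numerical prediction for the value $\wc/\omega=20$ used in Ref.~\cite{Babu}. Second, they concern ideal, instantaneous operations on qubits that start uncorrelated with their baths. Faulty gates and slow control of dressed qubits lie outside this model. Third, without bath resets, Result 1 limits the fidelity after the first cycle. It leaves open whether later interventions could retrieve information that is unavailable at that time.

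\begin{thebibliography}{99}
\bibitem{Shor} P. W. Shor, Phys. Rev. A \textbf{52}, R2493 (1995).
\bibitem{Laflamme} R. Laflamme, C. Miquel, J. P. Paz, and W. H. Zurek, Phys. Rev. Lett. \textbf{77}, 198 (1996).
\bibitem{Krinner} S. Krinner \textit{et al.}, Nature \textbf{605}, 669 (2022).
\bibitem{Google} Google Quantum AI and Collaborators, Nature \textbf{638}, 920 (2025).
\bibitem{Braun} D. Braun, F. Haake, and W. T. Strunz, Phys. Rev. Lett. \textbf{86}, 2913 (2001).
\bibitem{Babu} A. P. Babu, T. Orell, V. Vadimov, W. Teixeira, M. M\"ott\"onen, and M. Silveri, \textit{Quantum error correction under numerically exact open-quantum-system dynamics}, arXiv:2212.07718.
\bibitem{TB} B. M. Terhal and G. Burkard, Phys. Rev. A \textbf{71}, 012336 (2005).
\bibitem{AGP} P. Aliferis, D. Gottesman, and J. Preskill, Quantum Inf. Comput. \textbf{6}, 97 (2006).
\bibitem{NP} H. K. Ng and J. Preskill, Phys. Rev. A \textbf{79}, 032318 (2009).
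\bibitem{NMB} E. Novais, E. R. Mucciolo, and H. U. Baranger, arXiv:1004.3247.
\bibitem{HL} A. Hutter and D. Loss, arXiv:1402.3108.
\bibitem{NC} E. Novais and A. H. Castro-Neto, arXiv:2604.18968.
\bibitem{DBF} A. D'Arrigo, G. Benenti, and G. Falci, New J. Phys. \textbf{9}, 310 (2007).
\bibitem{BCM} B. Bylicka, D. Chru\'sci\'nski, and S. Maniscalco, arXiv:1301.2585.
\bibitem{Leggett} A. J. Leggett \textit{et al.}, Rev. Mod. Phys. \textbf{59}, 1 (1987).
\bibitem{Chen} J. Chen, Z. Ji, D. Kribs, N. L\"utkenhaus, and B. Zeng, \textit{Symmetric extension of two-qubit states}, arXiv:1310.3530, Theorem 1.
\bibitem{WE} J. J. Wallman and J. Emerson, Phys. Rev. A \textbf{94}, 052325 (2016).
\bibitem{Kam} J. F. Kam, A. Southwell, S. Gicev, M. Usman, and K. Modi, arXiv:2603.05474.
\bibitem{DSS} D. P. DiVincenzo, P. W. Shor, and J. A. Smolin, Phys. Rev. A \textbf{57}, 830 (1998).
\bibitem{SS} G. Smith and J. A. Smolin, Phys. Rev. Lett. \textbf{98}, 030501 (2007).
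\bibitem{IN} G.-L. Ingold and Yu. V. Nazarov, in \textit{Single Charge Tunneling} (Plenum, New York, 1992).
\bibitem{Sato} K. Sato, \textit{L\'evy Processes and Infinitely Divisible Distributions} (Cambridge University Press, 1999), Theorems 8.1 and 25.17.
\bibitem{MS} O. A. McBryan and T. Spencer, Commun. Math. Phys. \textbf{53}, 299 (1977).
\bibitem{KSW} D. Kretschmann, D. Schlingemann, and R. F. Werner, IEEE Trans. Inf. Theory \textbf{54}, 1708 (2008).
\bibitem{Bruss} D. Bru{\ss} \textit{et al.}, Phys. Rev. A \textbf{57}, 2368 (1998).
\bibitem{FF} K. Fang and H. Fawzi, Commun. Math. Phys. \textbf{384}, 1615 (2021).
\bibitem{CRSS} A. R. Calderbank, E. M. Rains, P. W. Shor, and N. J. A. Sloane, Phys. Rev. Lett. \textbf{78}, 405 (1997).
\end{thebibliography}

\newpage
\section{Supplemental Material}

We set $\wc=1$, so that $\omega=\epsilon$, and take $\epsilon$ and $1/\beta$ sufficiently small. The constant $C$ may change from line to line. It depends only on $\alpha$ and $\theta$, as do the constants in $O(\cdot)$ and $\asymp$. We first prove three estimates on the dynamics, Eqs.~\eqref{eq:A}, \eqref{eq:B}, and \eqref{eq:C}, and then deduce Results 1--3.

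\subsection{Bath correlations and exact propagator}

We purify the thermal state of one bath to a vector $\Xi$ and denote its expectation by $\langle\cdot\rangle$. In the interaction picture of the bath, $H(t)=-\epsilon\sigma_z/2+\sigma_xB(t)$. For a real, bounded function $f$ of compact support, let $\hat f$ be its Fourier transform, and put $\phi(f)=\int f(t)B(t)\,\dd t$ and $A_f=e^{i\phi(f)}$. With $D(\Omega)=(1+\Omega^2)^{-2}$ and $g(\Omega)=\Omega\coth(\beta\Omega/2)$, we have
\begin{align}
&\langle A_f\rangle=e^{-S(f)/2},\qquad S(f)=\frac\alpha2\int_0^\infty gD|\hat f|^2\,\dd\Omega=\int f\,(R*f)\,\dd t,\qquad R(t)=\frac\alpha2\int_0^\infty gD\cos\Omega t\,\dd\Omega,\\
&[B(t),\phi(f)]=ih_f'(t),\qquad h_f=\pi\alpha\,\gamma*f,\qquad \gamma(t)=\frac1\pi\int_0^\infty D\cos\Omega t\,\dd\Omega=\frac{1+|t|}{4}e^{-|t|}.
\label{eq:comm}
\end{align}
The kernel $\gamma$ is positive, decreases in $|t|$, has unit integral, and is at most $Ce^{-|t|/2}$. The function $g$ is convex, with $0\leq g'\leq1$ and $g\leq\Omega+2/\beta$. Hence $\int|(gD)''|\,\dd\Omega\leq C$, and two integrations by parts give the first of the relations
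\begin{equation}
|R(t)|\leq\frac{C}{1+t^2},\qquad\int_{-\infty}^\infty R(t)\,\dd t=\frac{\pi\alpha}{\beta}.
\label{eq:R}
\end{equation}
The second follows from $g(0)=2/\beta$.

We call $f$ a \textit{step of scale} $\ell\geq1$ if it has the following properties. It is bounded by $C$ and supported in an interval of length $2\ell$. It has exactly one jump, of height $2$. Its derivative, with the jump omitted, has total variation at most $C/\ell$. Then $|\hat f|\leq C\min(\ell,1/\Omega)$ and $|\hat f|=2/\Omega+O(\ell^{-1}\Omega^{-2})$. Such a function satisfies
\begin{equation}
S(f)=\frac{\pi\alpha}{\beta}\int f^2\,\dd t+2\alpha\ln L+O(1),\qquad L=\min(\ell,\beta).
\label{eq:step}
\end{equation}
To see this, write $g=2/\beta+g_1$, where $0\leq g_1\leq\min(\Omega,\beta\Omega^2)$ and $\Omega-g_1\leq2/\beta$. By Parseval's identity, the term $2/\beta$ contributes $(\pi\alpha/\beta)\int f^2\,\dd t+O(1)$. The contribution of $g_1$ from $\Omega<1/L$ is $O(1)$. For $\Omega>1/L$ we have $g_1|\hat f|^2=4/\Omega+O(L^{-1}\Omega^{-2})$, which gives the logarithm.

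The same calculation applies to $f=2\,\ind_{[0,\tau]}$, for which $|\hat f|^2=8(1-\cos\Omega\tau)/\Omega^2$. The logarithm is doubled, and the cosine contributes $O(1)$ to the integral of the $g_1$ term over $\Omega>1/L$. This proves the estimate in Eq.~\eqref{eq:c}.

Let $U(t,s)$ be the exact propagator, and let $U_0(t,s)$ be the propagator at $\epsilon=0$. Without arguments, both refer to the interval $[0,\tau]$. The Dyson series in $\epsilon$ converges in norm for all times. It is a sum over paths $x(t)=\pm1$ with finitely many jumps~\cite{Leggett}. Along a path, the bath evolves by $W[x]=e^{i\chi[x]}A_{-x}$, where $x$ is extended by zero outside the time interval and $\chi$ is real and even in $x$. We have
\begin{equation}
\|U-U_0\|\leq\epsilon\tau,\qquad\|U-U_0-U_1\|\leq(\epsilon\tau)^2,\qquad U_1=\frac{i\epsilon}{2}\int_0^\tau U_0(\tau,s)\sigma_zU_0(s,0)\,\dd s.
\label{eq:dyson}
\end{equation}
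Equation~\eqref{eq:comm} gives
\begin{equation}
U_0(t,s)^\dagger A_fU_0(t,s)=A_f\,e^{i[h_f(s)-h_f(t)]\sigma_x}.
\label{eq:weyl}
\end{equation}
It follows that $\partial_t[U^\dagger A_fU]=-ih_f'(t)U^\dagger\sigma_xA_fU$ for $U=U(t,s)$. Using also $[\sigma_z,e^{ih\sigma_x}]=-2\sigma_y\sin h$, we obtain the exact identity
\begin{equation}
U^\dagger A_fe^{ih_f(\tau)\sigma_x}U=A_fe^{ih_f(0)\sigma_x}+i\epsilon\int_0^\tau\sin h_f(s)\;U(s,0)^\dagger A_f\sigma_yU(s,0)\,\dd s.
\label{eq:exact}
\end{equation}

A \textit{history state} at time $t$ is a unit vector $\Psi=G(\psi\otimes\Xi)$. Here $\psi$ is a state of the qubit and any ancillas. The unitary $G$ is evolution under $H$ from some earlier time until $t$, interrupted by arbitrary unitaries on the qubit and the ancillas. These unitaries commute with $A_f$, so the derivative formula above gives
\begin{equation}
\|[G,A_f]\|\leq\int_{-\infty}^t|h_f'(s)|\,\dd s.
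\label{eq:history}
\end{equation}

\subsection{Upper bound on transitions for any bath history}

We prove that for $\tau\geq1$ and every history state $\Psi$ at time $0$,
\begin{equation}
\|(U-U_0)\Psi\|\leq d(\tau):=C\epsilon\sqrt{w(\tau)}\,(1+\tau/\beta)^\alpha+(\epsilon\tau)^2.
\label{eq:A}
\end{equation}
The thermal state is stationary, so the same bound holds on any interval of length $\tau$.

By Eq.~\eqref{eq:dyson}, it suffices to bound $U_1\Psi$. On the subspace $\sigma_x=x$, the operator $U_1$ flips the qubit and applies $(i\epsilon/2)\int_0^\tau A_sW\,\dd s$ to the bath. Here $W=W[x\ind_{[0,\tau]}]$, and $A_s$ denotes $A_f$ for $f=2x\ind_{[s,\tau]}$. For this $f$, both $|h_f(0)|$ and $\int_{-\infty}^0|h_f'|$ are $O(e^{-s/2})$, while $h_f(\tau)=x\pi\alpha+O(e^{-(\tau-s)/2})$. Equations~\eqref{eq:weyl} and \eqref{eq:history} therefore give
\begin{equation}
A_sWG=e^{-i\pi\alpha}WGA_s+O\big(e^{-s/2}+e^{-(\tau-s)/2}\big).
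\end{equation}
The error integrates to $O(1)$. From Eq.~\eqref{eq:comm}, the thermal overlaps are
\begin{equation}
\langle A_s^\dagger A_{s'}\rangle=e^{-Q(s-s')}e^{i\varphi(s')-i\varphi(s)},\qquad
Q(t)=2\alpha\int_0^\infty\frac{D}{\Omega}\left[\coth\frac{\beta\Omega}{2}(1-\cos\Omega t)+i\sin\Omega t\right]\dd\Omega,
\end{equation}
where $\varphi(s)=2\pi\alpha\int_0^{\tau-s}\gamma\,\dd t=\pi\alpha+O(e^{-(\tau-s)/2})$. Replacing $A_s$ by $e^{i\pi\alpha-i\varphi(s)}A_s$ removes these phases and again changes the integral over $s$ by $O(1)$. Summing over $x=\pm1$, we find
\begin{equation}
\|U_1\Psi\|\leq C\epsilon\,(1+\sqrt I),\qquad I=\int_0^\tau\!\!\int_0^\tau e^{-Q(s-s')}\,\dd s\,\dd s'.
\label{eq:U1}
\end{equation}

For $\alpha\geq1/2$, the cancellations in $I$ are essential. We capture them with the distribution $P(E)$ of energy given to the bath, familiar from tunneling theory~\cite{IN}. The function $-Q$ has L\'evy--Khintchine form, with L\'evy measure $2\alpha D(E)\,\dd E/[E(1-e^{-\beta E})]$. Hence $e^{-Q(t)}=\int e^{-iEt}\,\dd P(E)$ for a probability measure $P$. This formula extends to $t=-iu$ whenever $e^{-uE}$ is integrable against the L\'evy measure on $|E|>1$~\cite{Sato}. For $0\leq u\leq\beta/2$ we obtain
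\begin{equation}
-\ln\int e^{-uE}\,\dd P=2\alpha\int_0^\infty\frac D\Omega\,\frac{(1-e^{-u\Omega})(1-e^{-(\beta-u)\Omega})}{1-e^{-\beta\Omega}}\,\dd\Omega
\geq2\alpha\int_0^\infty\frac D\Omega(1-e^{-u\Omega})^2\,\dd\Omega\geq2\alpha\ln(1+u)-C.
\end{equation}
Markov's inequality gives $P(|E|\leq1/u)\leq C(1+u)^{-2\alpha}$ in this range. By monotonicity in $u$, it follows that $P(|E|\leq1/u)\leq C(1+u)^{-2\alpha}(1+u/\beta)^{2\alpha}$ for all $u>0$. Therefore
\begin{equation}
I\leq4\int\min(\tau,|E|^{-1})^2\,\dd P=8\int_0^\tau u\,P(|E|\leq1/u)\,\dd u\leq Cw(\tau)(1+\tau/\beta)^{2\alpha}.
\end{equation}
Together with Eq.~\eqref{eq:U1} and $w(\tau)\geq w(1)$, this proves Eq.~\eqref{eq:A}.

\subsection{Loss of coherence at all later times}

Define $\eta(\ell)=\min(\ell,\beta)^{-\alpha}e^{-(2-\theta)\pi\alpha\ell/\beta}$ for $\ell\geq1$, and $\eta(\ell)=1$ for $\ell<1$. Note that $\eta(\ell)\leq C(1+\ell)^{-\alpha}$. We prove that for $1\leq\ell\leq\tau/2$,
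\begin{equation}
s_1s_2\leq C\zeta(\ell)^2,\qquad\zeta(\ell)=\eta(\ell)+\epsilon\int_0^\ell(1+s)^{-\alpha}\,\dd s.
\label{eq:B}
\end{equation}

Let $\mathcal V$ and $\mathcal V_0$ denote conjugation by $U$ and $U_0$. We first consider an evolution without transitions in an initial window of length $\ell_1$ and a final window of length $\ell_2$, where $0\leq\ell_i\leq\tau/2$:
\begin{equation}
Z=\Tr\Big[O_2\,\mathcal V_0(\tau,\tau-\ell_2)\,\mathcal K_2\,\mathcal V(\tau-\ell_2,\ell_1)\,\mathcal K_1\,\mathcal V_0(\ell_1,0)\big(O_1\otimes\ket\Xi\bra\Xi\big)\Big].
\end{equation}
Each $\mathcal K_i$ is the identity or multiplication by $\sigma_z$ from one side. Each $O_i$ is either $\ket\pm\bra\mp$ or $\sigma_x$, and we take $\ell_i=0$ in the latter case. We claim that
\begin{equation}
|Z|\leq C\eta(\ell_1)\eta(\ell_2).
\label{eq:Z}
\end{equation}
The proof adapts the complex translation of McBryan and Spencer~\cite{MS} to real time.

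Expand $Z$ over ket paths $x$ and bra paths $x'$, and put $\xi=x-x'$. In each window, $\xi$ is a constant $\pm2$ fixed by $O_i$. The operator $W[x']^\dagger W[x]$ equals $A_{-\xi}$ up to a phase, and $A_{f/2}A_{-\xi}A_{f/2}=A_{f-\xi}$. Thus, for any real $f$,
\begin{equation}
\langle W[x']^\dagger W[x]\rangle=\langle A_{f/2}W[x']^\dagger W[x]A_{f/2}\rangle\;
\exp\left[-\frac12S(f)-\int(\xi-f)(R*f)\,\dd t\right].
\label{eq:shift}
\end{equation}

Fix a smooth function $r:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1-\theta/2]$ and vanishes on $[1,\infty)$. Put $f_1(t)=2r(t/\ell_1)$ for $t\geq0$ and $f_2(t)=2r((\tau-t)/\ell_2)$ for $t\leq\tau$, with both zero elsewhere. If $\ell_i<1$, put $f_i=0$ instead. Choose $f=\pm f_1\pm f_2$, with the signs of $\xi$ in the two windows. Then $(\xi-f)f\geq0$ and $|\xi-f|\leq2$. Moreover, $\xi-f$ is supported in the set $\Sigma$ of times in $[0,\tau]$ that lie at least $\ell_i/2$ away from each end with $f_i\neq0$.

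By Eq.~\eqref{eq:R}, $R*f_i=(\pi\alpha/\beta)f_i+v_i$, where
\begin{equation}
v_i(t)=\frac12\int R(u)\,[f_i(t+u)+f_i(t-u)-2f_i(t)]\,\dd u.
\end{equation}
For $i=1$ and $t\geq\ell_1/2$, the bracket is $O(\min\{1,u^2/\ell_1^2\})$, so $|v_1(t)|\leq C/\ell_1$. For $t\geq2\ell_1$, we have directly $|v_1(t)|=|(R*f_1)(t)|\leq C\ell_1/t^2$. The mirror statements hold for $v_2$. Hence $\int_\Sigma|v_i|\,\dd t\leq C$. Since $f_1$ and $f_2$ do not overlap, these bounds also give $S(f)=S(f_1)+S(f_2)+O(1)$. Each nonzero $f_i$ is a step of scale $\ell_i$ with $\int f_i^2\,\dd t\geq(4-2\theta)\ell_i$. Equation~\eqref{eq:step} therefore yields
\begin{equation}
e^{-S(f)/2}\leq C\eta(\ell_1)\eta(\ell_2).
\end{equation}

It remains to bound the other factors in Eq.~\eqref{eq:shift}. Put $v=\pm v_1\pm v_2$. The windows contribute to $\exp[-\int(\xi-f)(R*f)\,\dd t]$ a factor that is independent of the paths. This factor is at most $C$, because $(\xi-f)f\geq0$ and $\int_\Sigma|v|\,\dd t\leq C$. Between the windows $f=0$, and the factor is $\exp[-\int(x-x')v\,\dd t]$. We now resum the paths. Between the windows, the two branches evolve with generators $-iH(t)\mp v(t)\sigma_x$. Their propagators have norm at most $\exp(\int_\Sigma|v|\,\dd t)\leq C$. The two branches start from the unit vectors $A_{\pm f/2}\Xi$ of the bath. This proves Eq.~\eqref{eq:Z}.

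To restore transitions in the initial window, we use Duhamel's formula,
\begin{equation}
\mathcal V(\ell,0)=\mathcal V_0(\ell,0)+\frac{i\epsilon}2\int_0^\ell\mathcal V(\ell,s)\,[\sigma_z,\,\cdot\,]\,\mathcal V_0(s,0)\,\dd s.
\end{equation}
In the final window we use the corresponding formula with $\mathcal V_0$ on the left. In $M_{ab}$, we make this expansion at each end whose Pauli matrix is $\sigma_y$ or $\sigma_z$, since these are combinations of $\ket\pm\bra\mp$. Equation~\eqref{eq:Z} and $|M_{ab}|\leq1$ give $|M_{ab}|\leq C\min\{1,\zeta(\ell)\}^{j}$, where $j$ counts how many of $a$ and $b$ differ from $x$. Each product in a $2\times2$ minor of $M$ has at least one row index and one column index different from $x$. All these minors are therefore $O(\zeta^2)$. The matrix of minors has operator norm $s_1s_2$, which proves Eq.~\eqref{eq:B}.

\subsection{Irreversibility of early transitions}

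Let $q=1-s_1$. We prove that for $1\leq\ell\leq\min(\beta,\tau_*,\tau/2)$ and $\tau\geq8\ln(1/\epsilon)$,
\begin{equation}
q\geq\epsilon^2w(\ell)/C.
\label{eq:C}
\end{equation}
The argument is an instance of the tradeoff between information and disturbance~\cite{KSW}. A qubit projector $\Pi$ commutes with any bath operator $A$. Inserting $1=(1-\Pi)+\Pi$ gives, for any vectors $\Psi_\pm$,
\begin{equation}
|\bra{\Psi_+}A\ket{\Psi_-}|\leq\|(1-\Pi)\Psi_+\|\,\|A\Psi_-\|+\|\Pi\Psi_-\|\,\|A^\dagger\Psi_+\|.
\label{eq:info}
\end{equation}
The leading singular vectors of $M$ define orthonormal qubit states $\psi_\pm$ and a projector $\Pi$ with
\begin{equation}
\|(1-\Pi)U(\psi_+\otimes\Xi)\|^2+\|\Pi U(\psi_-\otimes\Xi)\|^2=q.
\label{eq:best}
\end{equation}
Define the $2\times2$ matrix $\mathsf A_f=\langle U^\dagger A_fU\rangle$. Equations~\eqref{eq:info} and \eqref{eq:best} give $|\bra{\psi_+}\mathsf A_f\ket{\psi_-}|\leq2\sqrt q$.

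Suppose that $|f|\leq C$ and that $f$ is supported in $[-\ell,\ell]$. Then $|h_f(\tau)|\leq Ce^{-\tau/4}\leq C\epsilon^2$, and $\int_0^\infty s^j|h_f|\,\dd s\leq C\ell^{j+1}$ for $j=0,2$. Equation~\eqref{eq:exact} yields
\begin{align}
\mathsf A_f&=e^{-S(f)/2}e^{ih_f(0)\sigma_x}+O(\epsilon\ell),\label{eq:A0}\\
\bra+\mathsf A_f\ket-&=-\epsilon\int_0^\tau\sin h_f(s)\;e^{-S(f+2\,\ind_{[0,s]})/2}\,\dd s+O(\epsilon^3\ell^3+\epsilon^2).\label{eq:A1}
\end{align}
For the second line, we expanded $U(s,0)$ in the integrand by Eq.~\eqref{eq:dyson}. The zeroth-order matrix element is $i\langle A_{\ind_{[0,s]}}A_fA_{\ind_{[0,s]}}\rangle=ie^{-S(f+2\,\ind_{[0,s]})/2}$. The first-order term vanishes because $\bra\pm\sigma_y\ket\pm=0$. The remainder is $O(\epsilon^2s^2)$. Both error estimates are uniform in $\tau$.

We apply these formulas to the odd functions
\begin{equation}
p_\ell(t)=-\frac{\operatorname{sgn}t}{\max(1,\alpha)}\,\max\left(0,1-\frac{|t|}{\ell}\right).
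\end{equation}
For $s\geq0$,
\begin{equation}
-h_{p_\ell}(s)=\pi\min(1,\alpha)\int_0^\ell[\gamma(s-u)-\gamma(s+u)]\left(1-\frac u\ell\right)\dd u\in[0,\pi).
\end{equation}
Thus all $s$ contribute to Eq.~\eqref{eq:A1} with the same sign. For $\ell/4\leq s\leq3\ell/4$, the last integral is continuous in $s$ and $\ell$, lies strictly between $0$ and $1$, and tends uniformly to $1-s/\ell$ as $\ell\to\infty$. Hence $-\sin h_{p_\ell}(s)\geq1/C$ in this range, for all $\ell\geq1$.

If $\alpha\leq1$, the jumps of $p_\ell$ and $2\,\ind_{[0,s]}$ at zero cancel. Their sum is a step of scale $\ell\leq\beta$, so Eq.~\eqref{eq:step} bounds its variance $S$ by $2\alpha\ln\ell+C$. If $\ell=1$, this variance is at most $C$ for every $\alpha$. We conclude that
\begin{equation}
\operatorname{Re}\bra+\mathsf A_{p_\ell}\ket-\geq\epsilon\,\ell^{1-\alpha}/C\qquad\text{if }\alpha\leq1\text{ or }\ell=1.
\label{eq:signal}
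\end{equation}
The error in Eq.~\eqref{eq:A1} has been absorbed here. For $\ell=1$ its relative size is $O(\epsilon)$. For $\alpha\leq1$ it is $O(\epsilon^2\tau_*^{2+\alpha}+\epsilon)=O(\epsilon^{\alpha/(1+\alpha)})$.

Next we locate the optimal states $\psi_\pm$. Let $f$ be the multiple of $\ind_{[-1,1]}$ with $h_f(0)=\pi/2$. Equation~\eqref{eq:A0} gives $\mathsf A_f=ie^{-S(f)/2}\sigma_x+O(\epsilon)$, and so $|\bra{\psi_+}\sigma_x\ket{\psi_-}|\leq C(\sqrt q+\epsilon)$. We may adjust phases and, if necessary, exchange $\psi_+\leftrightarrow\psi_-$ together with $\Pi\leftrightarrow1-\Pi$. Then
\begin{equation}
\|\psi_\pm-\ket\pm\|\leq C(\sqrt q+\epsilon).
\label{eq:align}
\end{equation}
By Eq.~\eqref{eq:A0}, $\mathsf A_{p_1}$ differs from a multiple of the identity by $O(\epsilon)$. Comparing its off-diagonal elements in the two bases, we get $\epsilon/C\leq2\sqrt q+C\epsilon(\sqrt q+\epsilon)$. Therefore $\epsilon\leq C\sqrt q$ for every $\alpha$. This proves Eq.~\eqref{eq:C} for $\alpha>1$.

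Now put $\Psi_\pm=U(\ket\pm\otimes\Xi)$. Equations~\eqref{eq:best} and \eqref{eq:align}, with $\epsilon\leq C\sqrt q$, show that $\|(1-\Pi)\Psi_+\|$ and $\|\Pi\Psi_-\|$ are at most $C\sqrt q$. For $\alpha<1$, Eqs.~\eqref{eq:info} and \eqref{eq:signal} give $\epsilon\ell^{1-\alpha}\leq C\sqrt q$, which is Eq.~\eqref{eq:C}.

For $\alpha=1$, all scales contribute equally. We take $A=\sum_{j=0}^{j_0-1}A_{p_{2^j}}$ with $j_0=1+\lfloor\log_2\ell\rfloor$. By Eq.~\eqref{eq:signal}, $\operatorname{Re}\bra{\Psi_+}A\ket{\Psi_-}\geq j_0\epsilon/C$. For $1\leq a\leq a'$, the Fourier bounds for steps and $g\geq\Omega$ give
\begin{equation}
S(p_{a'}-p_a)\geq\frac12\int_{1/a'}^{1/a}\Omega D\left(\frac4{\Omega^2}-\frac{C}{a'\Omega^3}-\frac{Ca}{\Omega}\right)\dd\Omega\geq2\ln\frac{a'}{a}-C.
\end{equation}
Each term of $A^\dagger A$ or $AA^\dagger$ is a phase times $A_f$, where $f$ is such a difference. Equation~\eqref{eq:A0} thus gives
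\begin{equation}
\|A\Psi_-\|^2+\|A^\dagger\Psi_+\|^2\leq C\sum_{j,j'}\big(2^{-|j-j'|}+\epsilon\ell\big)\leq Cj_0,
\end{equation}
since $j_0\epsilon\ell\leq1$ for $\ell\leq\tau_*$. Equation~\eqref{eq:info} now gives $j_0\epsilon^2\leq Cq$. This completes the proof of Eq.~\eqref{eq:C}.

\subsection{Failure of all codes above the critical interval}

Chen \textit{et al.}~\cite{Chen} proved that a two-qubit state $\rho_{AB}$ has an extension $\rho_{ABB'}$ with $\rho_{AB'}=\rho_{AB}$ if and only if
\begin{equation}
\Tr\rho_B^2\geq\Tr\rho_{AB}^2-4\sqrt{\det\rho_{AB}}.
\end{equation}
Let $\mathbf t$ be the Bloch vector of $\mathcal E_\tau(1/2)$. The Choi state of $\mathcal E_\tau$ has $\Tr\rho_B^2=(1+|\mathbf t|^2)/2$ and $\Tr\rho_{AB}^2=(1+|\mathbf t|^2+\sum_is_i^2)/4$. The criterion therefore holds if $\sum_is_i^2\leq1$. The extension is then the Choi state of a channel with two outputs, each of which reproduces $\mathcal E_\tau$. This property is equivalent to antidegradability.

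If $s_1^2\leq1/3$, there is nothing more to show. Otherwise, Eq.~\eqref{eq:B} gives $s_2\leq C\zeta(\ell)^2$, and it suffices that $2s_2^2\leq1-s_1$. We apply Eq.~\eqref{eq:C} with a second length $\ell'$. The channel is thus antidegradable whenever
\begin{equation}
\Gamma=\frac{(\ell')^{2\alpha}\zeta(\ell)^2}{b(\ell')},\qquad b(u)=\epsilon\,u^{2\alpha}\sqrt{w(u)},
\end{equation}
is below a sufficiently small constant. For $1\leq u\leq\tau_*$ and $z=\tau_*/u$, Eqs.~\eqref{eq:tc} and \eqref{eq:w} give
\begin{equation}
\frac{z^{-\nu}}{C\sqrt{1+\ln z}}\leq b(u)\leq Cz^{-\nu},\qquad\epsilon u^{1+\alpha}\leq Cb(u).
\label{eq:b}
\end{equation}
The logarithm is needed only at $\alpha=1$. Put $y=\tau_*/\beta$.

Suppose first that $y\geq y_0$, with $y_0$ large, and let $\tau\geq(1+\theta)\tc$. Choose $\ell=(1+\theta)\tc/2$ and $\ell'=\beta\leq\ell$. Then
\begin{equation}
\beta^{2\alpha}\eta(\ell)^2=(1+y)^{-(1-\theta/2)(1+\theta)\nu}\leq y^{-(1+\theta/4)\nu},\qquad
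\beta^{2\alpha}(\epsilon\ell)^2\leq C(\ln y)^2y^{-2\nu}.
\end{equation}
Hence $\Gamma\leq C(\ln y)^{5/2}y^{-\theta\nu/4}$, which is small enough for large $y_0$. We must also check the condition $\tau\geq8\ln(1/\epsilon)$ of Eq.~\eqref{eq:C}. The time $\tc$ increases with $\beta$, and we may assume $\beta\geq32\pi\alpha$. Therefore $\tc\geq16\nu\ln[1+\tau_*/(32\pi\alpha)]\geq8\ln(1/\epsilon)$ for small $\epsilon$.

Suppose next that $y<y_0$, with $y_0$ now fixed, so that $\tc\asymp\tau_*$. Choose $\ell'=\tau_*/y_0\leq\beta$ and $\ell=K'\tau_*$ with $K'\geq1$, and let $\tau\geq2\ell$. Then $b(\ell')\geq1/C$. As $\epsilon\to0$ at fixed $K'$, we have $\zeta(\ell)\leq C(K'\tau_*)^{-\alpha}+o(\epsilon\tau_*)$. Since $\epsilon\tau_*^{1+\alpha}\leq C$, it follows that $\Gamma\leq C(K')^{-2\alpha}+o(1)$. We choose first $K'$ large and then $\epsilon_0$ small, which also ensures $\tau\geq8\ln(1/\epsilon)$. This proves antidegradability for all $\tau\geq\lambda\tc$, with $K$ large enough.

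The fidelity bounds follow by the standard cloning argument~\cite{Bruss}. We may take $k=1$, since discarding the other logical qubits and their references cannot lower the fidelity. Applying the two-output extension to every physical qubit gives two copies of the output of one cycle. With reset baths, iteration gives $2^N$ output qubits, each with fidelity $F_N$ to the same reference qubit. Take the maximally entangled state to be the singlet. In terms of spin-$1/2$ operators, addition of angular momenta gives
\begin{equation}
\sum_{i=1}^{2^N}\left(\frac14-\mathbf S_0\cdot\mathbf S_i\right)\leq\frac{2^N+1}{2}.
\end{equation}
The left-hand side is the sum of the singlet projectors, so $F_N\leq1/2+2^{-N-1}$. For $N=1$, no reset is involved. This proves Result 1.

\subsection{Minimal number of qubits below the critical interval}

For $1\leq\tau\leq\tau_*$, Eqs.~\eqref{eq:c}, \eqref{eq:A}, and \eqref{eq:b} give
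\begin{equation}
\frac{d(\tau)}{c(\tau)}\leq C\left(\frac{\tau}{\tau_*}\right)^\nu\left(1+\frac\tau\beta\right)^\alpha e^{2\pi\alpha\tau/\beta}.
\end{equation}
If $y\geq y_0$ and $\tau\leq\tc/(1+\theta)$, then $\tau\leq\tau_*$, and the right-hand side is at most $C(\ln y)^{\nu+\alpha}y^{-\nu\theta/(1+\theta)}$. If $y<y_0$ and $\tau\leq\tc/K$ with $K$ large, then again $\tau\leq\tau_*$, and it is at most $CK^{-\nu}$. We fix $y_0$, then $K'$ and $K$, and finally $\epsilon_0$, so that the conditions of the preceding subsection hold and also
\begin{equation}
d\leq c/120\qquad\text{for }1\leq\tau\leq\tc/\lambda.
\label{eq:dc}
\end{equation}
We take $t_0\geq1$ so large that $c\leq1/2$ for $\tau\geq t_0$.

By Eq.~\eqref{eq:A}, each entry of $M$ differs from that of $\operatorname{diag}(1,c,c)$ by at most $2d$. Each transition probability between $\ket+$ and $\ket-$ is at most $d^2$. Hence $s_2\leq c+6d$ and $1-s_1\leq1-M_{xx}\leq2d^2$. With $p=2c^2\leq1/2$, we obtain
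\begin{equation}
s_2^2\leq p,\qquad1-s_1\leq p.
\end{equation}
We now compare the channel with a measure-and-prepare channel. The method is the order-two case of the geometric R\'enyi bound of Fang and Fawzi~\cite{FF}, for which we give a direct argument.

Unitaries on the input and output bring $M$ to the form $\operatorname{diag}(s_1,s_2,\pm s_3)$. In the basis $\ket\pm$, the unnormalized Choi matrix is then
\begin{equation}
\Lambda=\begin{pmatrix}\rho_+&X\\X^\dagger&\rho_-\end{pmatrix},\qquad X=x_1\ket+\bra-+x_2\ket-\bra+,\qquad|x_1|\leq s_2.
\end{equation}
The probabilities $q_\pm=\bra\mp\rho_\pm\ket\mp$ sum to $1-s_1\leq p$. Positivity of $\Lambda$ gives $|x_2|^2\leq q_+q_-\leq p^2$. Define $\tilde\rho_\pm=(1-p)\rho_\pm+p/2$. Then $\Lambda_0=\tilde\rho_+\oplus\tilde\rho_-$ describes a measure-and-prepare channel. We have $\tilde\rho_\pm^{-1}\leq2/p$ and
\begin{equation}
\bra\pm\tilde\rho_\pm^{-1}\ket\pm=\frac{\bra\mp\tilde\rho_\pm\ket\mp}{\det\tilde\rho_\pm}\leq\frac{3p/2}{p/4}=6.
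\end{equation}
Let $\Delta=\Lambda-\Lambda_0$. Each diagonal block $p(\rho_\pm-1/2)$ contributes at most $p$ to $\Tr(\Delta\Lambda_0^{-1}\Delta)$. Each off-diagonal block contributes at most $6|x_1|^2+2|x_2|^2/p\leq8p$. Since $\Tr_{\rm out}\Delta=0$,
\begin{equation}
\Tr_{\rm out}(\Lambda\Lambda_0^{-1}\Lambda)=1+\Tr_{\rm out}(\Delta\Lambda_0^{-1}\Delta)\leq1+18p.
\end{equation}

For any encoding and recovery, purifying the encoded state shows that $F_1=\Tr(Y\Lambda^{\otimes n})$, where $0\leq Y\leq\varrho\otimes1$ for a density matrix $\varrho$ on the $n$ inputs. A measure-and-prepare channel leaves the reference and output separable, so $\Tr(Y\Lambda_0^{\otimes n})\leq2^{-k}$. By the Cauchy--Schwarz inequality,
\begin{equation}
F_1^2\leq\Tr(Y\Lambda_0^{\otimes n})\,\Tr\big[Y(\Lambda\Lambda_0^{-1}\Lambda)^{\otimes n}\big]\leq2^{-k}(1+18p)^n\leq2^{-k}e^{36nc^2}.
\end{equation}
This proves Result 2.

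\subsection{Details of the encoding and recovery protocol}

We divide the qubits into two banks of $n_1n_2$ qubits each. The first bank is active in odd cycles and the second in even cycles. The resting qubits are prepared in $\ket+$, and their final states are discarded. The active bank holds the data in an outer code of length $n_2$. Each qubit of that code is encoded in the repetition code spanned by $\ket0^{\otimes n_1}$ and $\ket1^{\otimes n_1}$. An independent, uniformly random Pauli operator acts on each active qubit before the free evolution. Afterwards, we apply a rotation about $x$ specified below, undo the Pauli operator, and decode.

Consider one active qubit in one cycle, and write the propagator followed by the rotation as $\sum_a\sigma_a\otimes E_a$, with $a\in\{0,x,y,z\}$. Averaging over the Pauli operator removes the cross terms. It leaves the map $\sum_a(\sigma_a\cdot\sigma_a)\otimes(E_a\cdot E_a^\dagger)$ on the qubit and its bath. A resting cycle acts as a channel on the bath alone. The baths start in a product state. The averaged evolution of the data is therefore a mixture of Pauli error histories, and the histories of different qubits are independent.

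We need only the error distribution in one cycle, which we take to be $[0,\tau]$. Summing over the error in an earlier active cycle gives the bath channel $\sum_aE_a\cdot E_a^\dagger$. This is evolution with a maximally mixed qubit. The marginal bath state $\rho_B$ at time $0$ thus has a history state as a purification, and Eq.~\eqref{eq:A} applies. The error probabilities are those of the Pauli twirl of the qubit channel with initial bath state $\rho_B$. Let $M'$ be the Bloch matrix of this channel, including the rotation. Then
\begin{equation}
\Pr(\sigma_y\text{ or }\sigma_z)=\frac{1-M'_{xx}}2\leq d^2.
\label{eq:pz}
\end{equation}

Under $U_0$, the coherence would be multiplied by $c'=\Tr(\rho_BA_f)$, where $f=-2\,\ind_{[0,\tau]}$. In the first cycle, or with reset baths, $c'=c$. Otherwise the qubit has rested during $[-\tau,0]$, starting in $\ket+$. Replacing the propagator of that period by $U_0(0,-\tau)$ changes $c'$ by at most $2d$, by Eq.~\eqref{eq:A}. Moving $A_f$ through $U_0(0,-\tau)$ then gives only a phase, by Eq.~\eqref{eq:weyl}. Moving it through the earlier history costs at most $Ce^{-\tau/2}$, by Eq.~\eqref{eq:history}. Hence
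\begin{equation}
|c'|\geq c-2d-Ce^{-\tau/2}.
\end{equation}
Since $2\pi\alpha/\beta\leq1/16$, Eq.~\eqref{eq:c} lets us choose $t_0$ so that the last term is at most $c/4$. We choose the rotation about $x$ to cancel the phase of $c'$. Its angle depends on the cycle number but not on the data or the Pauli frames. One more use of Eq.~\eqref{eq:A} gives $M'_{zz}\geq|c'|-2d\geq c/2$, and therefore
\begin{equation}
\Pr(\sigma_x\text{ or }\sigma_y)=\frac{1-M'_{zz}}2\leq\frac12-\frac c4.
\label{eq:px}
\end{equation}

Let $n_1$ be the smallest odd integer that is at least $40/c^2$, so that $n_1\leq42/c^2$. By Eq.~\eqref{eq:px} and Hoeffding's inequality, majority decoding of an inner block fails with probability at most $e^{-n_1c^2/8}\leq e^{-5}$. By Eqs.~\eqref{eq:dc} and \eqref{eq:pz}, the block contains a $\sigma_y$ or $\sigma_z$ error with probability at most $42/120^2$. These two probabilities sum to less than $0.01$. Different blocks are independent within a cycle.

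The quantum Gilbert--Varshamov bound~\cite{CRSS} provides, at all large lengths, stabilizer codes of relative distance $u$ and any rate below $1-H_2(u)-u\log_23$, where $H_2$ is the binary entropy. For $u=1/20$, this bound exceeds $0.6$. For every sufficiently large $n_2$, there is thus an outer code that encodes at least $n_2/2$ qubits and corrects any $0.02\,n_2$ block errors. By Hoeffding's inequality, a given cycle has a logical error with probability at most $e^{-n_2/5000}$.

A union bound over cycles needs no independence in time. Averaged over the Pauli frames, it gives
\begin{equation}
\sum_{m=1}^N(1-F_m)\leq N^2e^{-n_2/5000}.
\end{equation}
Some fixed sequence of frames obeys the same bound, so the protocol needs neither randomness nor stored side information. We take $n_2$ to be the smallest admissible length with $n_2\geq2k$ and $n_2\geq5000\ln(N^2/\delta)$. Then $F_m\geq1-\delta$ for all $m\leq N$, and $n=2n_1n_2$ satisfies Eq.~\eqref{eq:overheadup}. This proves Result 3.

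\end{document}
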